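\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{Def}{Definition}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}
\newtheorem*{Rems}{Remarks}

\newcommand{\M}{\mathfrak{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Rational points of self-dual quiver moduli]{Rational points of self-dual quiver moduli and factorization of orientifold Donaldson-Thomas series}
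\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the number of points, over finite fields of odd characteristic, of the moduli spaces of semistable and of $\sigma$-stable self-dual quiver representations. It holds for every stability, and its new ingredient is a count of unitary representations. After a quadratic twist the same formula computes orientifold Donaldson-Thomas invariants. For generic stability we prove that the orientifold Donaldson-Thomas series of any quiver with involution and potential factorizes, with invariants given by the intersection complexes of the moduli spaces. This extends Young's factorization from finite type to all quivers and gives the intersection Betti numbers in closed form.
\end{abstract}

\maketitle

\section*{Introduction}

The enumerative geometry of ordinary quiver moduli is understood at three levels. Reineke \cite{R03} counted the $\F_q$-points of the stacks of semistable representations. The points of the moduli spaces themselves are counted by polynomials \cite{R06}, which Mozgovoy and Reineke \cite{MoR} expressed through a plethystic logarithm. Finally, for generic stability the generating series of the stacks factorizes into quantum dilogarithms \cite{KS}, \cite{E}. Meinhardt and Reineke \cite{MeR} showed that the exponents, the Donaldson-Thomas (DT) invariants, are intersection Betti numbers of the moduli spaces.

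For the orthogonal and symplectic representations of Derksen and Weyman \cite{DW}, and more generally for self-dual representations of a quiver with involution, the first level was reached by Young \cite{Y}. He counted the points of the semistable stacks, called their generating function the orientifold DT series and proved a wall-crossing formula for it. Strictly semistable points can rarely be avoided in this setting, and the relation between his counts and the moduli spaces was left open. He also asked for a factorization of the series that would define integer invariants, and he found one for quivers of finite type.

Later work has been mainly cohomological. Young \cite{Y2} defined invariants of $\sigma$-symmetric quivers using a cohomological Hall module, and Franzen and Young \cite{FY} identified them with Chow groups. A factorization was conjectured in \cite{Y2} and proved there for loop quivers and some other families. As Young points out, it involves a $\mathbb{Z}_2$-equivariant refinement of the ordinary DT invariants, so that in general it does not compute the orientifold invariants from the known series. Over $\mathbb{C}$, decompositions of this kind now exist for smooth symmetric stacks, with intersection cohomology as the primitive part, by work of Hennecart \cite{H}, of Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} and of Hennecart and Kinjo \cite{HK}. They involve actions of Weyl groups on the intersection cohomology of smaller moduli spaces. Rational orientifold invariants and their wall-crossing were studied by Bu \cite{B}.

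In this paper we obtain closed formulas at the second and third levels. The key is to count three kinds of objects together: ordinary, unitary and self-dual representations. Given series $Z$, $Z^u$, $Z^\sigma$, the first two with constant term $1$, put
\begin{equation}\label{eq:Phi}
\Phi(Z,Z^u,Z^\sigma)=\frac{Z^\sigma}{Z}\,\prod_{k\geq 0}\psi_{2^k}\Big(\frac{Z}{Z^u}\Big)^{1/2^{k+1}},
\end{equation}
where the $\psi_m$ are Adams operations. In Theorem \ref{thm:count} we show that $\Phi$, applied to three explicit series, counts the $\F_q$-points of the moduli spaces of $\sigma$-stable representations. The semistable moduli spaces are counted as well, and all the counts are polynomials in $q$. There is no hypothesis on the quiver, the duality structure, the stability or the dimension vector. The coefficients of $Z^\sigma$ are given by Young's formula for the stacks, with its strict inequalities made weak.

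Our main result is Theorem \ref{thm:main}. For any quiver with involution and any $\sigma$-symmetric stability, in particular any generic one, it factorizes the orientifold DT series. The invariants are again given by $\Phi$, now applied to the three stack series, and they are Frobenius traces of intersection complexes. This yields a closed formula for the intersection Betti numbers (Corollary \ref{cor:betti}) and determines the equivariant refinement needed in \cite{Y2}. The theorem holds at each point of the moduli space and in every odd characteristic. It therefore also covers the series of quivers with potential defined in \cite{Y}; see Corollary \ref{cor:pot}. Over $\mathbb{C}$, the existence of such a factorization can be extracted from \cite{HK}. The closed formulas and the statements over finite fields are, to our knowledge, new. The factorization is false for arbitrary stability, and we give no formula for intersection cohomology when the stability is not $\sigma$-symmetric.

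The proofs do not use the cohomological results above. The point count adapts the M\"obius inversion of \cite{R06}, \cite{MoR} to isotropic subrepresentations, where it produces Steinberg representations of classical groups. Integrality comes from a cluster expansion, in the sense of Mayer, over the signed graphs of Zaslavsky \cite{Z}. The invariants are then identified through the characterization of intersection complexes by duality and weights due to Kazhdan and Lusztig \cite{KL}. The idea of working over the monoid of moduli spaces is taken from \cite{MeR}, and the ring of counting sequences is modelled on \cite{Mo}.

\subsection*{Notation}
Throughout, $q$ is an odd prime power and $F$ is the Frobenius over $\F_q$. We write $(y)_n=\prod_{i=1}^n(1-y^i)$ and $[n]=(q^n-1)/(q-1)$. Traces on graded spaces are alternating. References to \cite{Y} follow the arXiv numbering.

\section{Self-dual and unitary representations}

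In this section we fix conventions and compute the rational functions from which the later formulas are built.

\subsection{Representations and moduli spaces}

We follow \cite[\S\S 1,2]{Y}. Let $Q$ be a finite quiver with an involution $\sigma$ that reverses arrows and fixes each arrow $i\to\sigma(i)$. Fix signs $s_i=s_{\sigma(i)}$ and $\tau_\alpha$ with $\tau_\alpha\tau_{\sigma(\alpha)}=s_is_j$ for $\alpha:i\to j$. They define a duality by $S(U)_i=U_{\sigma(i)}^\vee$ and $S(u)_\alpha=\tau_\alpha u_{\sigma(\alpha)}^\vee$. A self-dual representation is a representation $N$ with a non-degenerate bilinear form that pairs $N_i$ only with $N_{\sigma(i)}$ and satisfies
\[
\langle x,x'\rangle=s_i\langle x',x\rangle,\qquad \langle n_\alpha x,x'\rangle=\tau_\alpha\langle x,n_{\sigma(\alpha)}x'\rangle\qquad (x\in N_i,\ \alpha:i\to j).
\]
The stacks of ordinary and self-dual representations are quotients $[R_d/GL_d]$ and $[R^\sigma_e/G^\sigma_e]$ of vector spaces. Their dimensions are $-\chi(d,d)$ and $-\E(e)$, where $\chi$ is the Euler form and
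\[
\E(d)=\sum_{i\in Q_0^\sigma}\frac{d_i(d_i-s_i)}2+\sum_{i\in Q_0^+}d_{\sigma(i)}d_i-\sum_{\alpha:\sigma(i)\to i}\frac{d_i(d_i+\tau_\alpha s_i)}2-\sum_{(i\to j)\in Q_1^+}d_{\sigma(i)}d_j .
\]
Here $Q_0^\sigma$ is the set of fixed nodes, and $Q_0^+$, $Q_1^+$ are sets of representatives for the free $\sigma$-orbits. Put $H(d)=d+\sigma d$. We have
\begin{equation}\label{eq:E}
\chi(\sigma d,\sigma d')=\chi(d',d),\qquad \E(d+d')=\E(d)+\E(d')+\chi(\sigma d,d').
\end{equation}

\begin{Def}
A unitary representation over $\F_q$ is an $\F_{q^2}$-representation with a non-degenerate sesquilinear form satisfying the conditions above, the first identity being replaced by $\langle x,x'\rangle=s_i\langle x',x\rangle^q$.
\end{Def}

In dimension vector $d=\sigma d$ such a form is unique up to isometry. Its isometry group is $\prod_{Q_0^\sigma}U_{d_i}(q)\times\prod_{Q_0^+}GL_{d_i}(q^2)$, and the structure maps range over an $\F_q$-form of $R_d$. Thus unitary representations are the rational points of $[R_d/GL_d]$ for the twisted Frobenius $SF$.

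A stability is a linear map $\theta:\mathbb{Z}Q_0\to\mathbb{R}$ with $\theta\sigma=-\theta$. In bounded dimension it can be replaced by an integral one with the same signs. Let $\mathcal{C}$ be the abelian category of semistable representations of slope zero. A self-dual or unitary representation is semistable if it lies in $\mathcal{C}$. Let $\M=\bigsqcup_{\theta(d)=0}\M_d$ and $\M^\sigma=\bigsqcup_e\M^\sigma_e$ be the GIT quotients over $\F_q$. The latter does not depend on the rational form of the pairing, since any two forms are inner twists of each other.

Let $X$ be the set of stable points of $\M(\overline{\F}_q)$. It carries commuting actions of $F$ and $S$, and $\M(\overline{\F}_q)$ is the free commutative monoid on $X$. An $S$-fixed point of $X$ has type $+$ if it admits a self-dual structure, and type $-$ otherwise. By \cite[Proposition 2.5 and \S 2.2]{Y}, $\M^\sigma(\overline{\F}_q)$ is the submonoid of $S$-invariant sums in which points of type $-$ have even multiplicity. The $\sigma$-stable locus $\M^{\sigma,st}$ consists of the sums of distinct points of type $+$, including the empty sum. We evaluate $\chi$ and $\E$ on points through their dimension vectors.

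The sum $\M^\sigma\times\M^\sigma\to\M^\sigma$ and the map $H:\M\to\M^\sigma$, $x\mapsto x+Sx$, are finite. Indeed, for $\theta=0$ they are maps of affine cones sending only the vertex to the vertex. In general they have finite fibres, and they are proper because each moduli space is projective over its version for $\theta=0$.

\subsection{Hall modules}

A superscript $\bullet$ is empty, $u$ or $\sigma$ in the ordinary, unitary or self-dual case. In the last two cases $\Aut$ denotes the isometry group. Let $G^N_{U,M}$ be the number of subrepresentations $U'\simeq U$ of $N$ with $N/U'\simeq M$. In the unitary and self-dual cases we require instead that $U'$ is isotropic and that $U'^\perp/U'$ is isometric to $M$. The rule $[U]\star[M]=\sum_NG^N_{U,M}[N]$ defines the Hall algebra and the Hall modules of \cite{Y0}. In the unitary case the algebra is taken over $\F_{q^2}$.

\begin{Lem}\label{lem:int}
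If $U$ and $M$ have dimension vectors $d$ and $e$, then
\[
\sum_N\frac{G^N_{U,M}}{\#\Aut N}=\frac{q^{-\kappa^\bullet(d,e)}}{\#\Aut U\cdot\#\Aut M},
\]
where $\kappa=\chi(e,d)$, $\kappa^u=2\chi(e,d)+\chi(\sigma d,d)$ and $\kappa^\sigma=\chi(e,d)+\E(d)$.
\end{Lem}
\begin{proof}
The ordinary and self-dual cases are \cite[Lemma 6.1]{R03} and \cite[Theorem 3.1]{Y}. In the unitary case, Witt's theorem identifies the groupoid of pairs $U'\subset N$ with $R^+/G^+$, where $R^+$ and $G^+$ consist of the structure maps and isometries preserving a fixed graded isotropic subspace. Passing to $(U',U'^\perp/U')$ is a linear surjection on $R^+$ and a surjection with unipotent kernel on $G^+$. So the formula holds with $-\kappa^u$ the difference of the dimensions of the two kernels. Over $\overline{\F}_q$ we have a flag with subquotients $d,e,\sigma d$, whence $\kappa^u=\chi(e,d)+\chi(\sigma d,d)+\chi(\sigma d,e)$.
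\end{proof}

For $U\in\mathcal{C}$ let $\mu(U)$ be the M\"obius number $\mu(0,U)$ of its lattice of subobjects in $\mathcal{C}$. For a semistable unitary or self-dual $N$ put
\[
\St(N)=\sum_{U\subset N\text{ isotropic},\ U\in\mathcal{C}}\mu(U),
\]
and for an ordinary $N\in\mathcal{C}$ put $\St(N)=\mu(N)$. Let $\one^\bullet_0$ be the sum of the classes of all semistable objects of slope zero. Then
\begin{equation}\label{eq:hall}
\sum_U\mu(U)[U]=\one_0^{-1},\qquad \sum_N\St(N)[N]=\one_0^{-1}\star\one_0^\bullet\quad(\bullet=u,\sigma).
\end{equation}
Each semistable $N$ lies over a point $x$, the sum of its stable factors over $\overline{\F}_q$. In the three cases, $x$ is an $F$-fixed point of $\M$, an $SF$-fixed point of $\M$ or an $F$-fixed point of $\M^\sigma$. Define
\[
a^\bullet(x)=\sum_{N\text{ over }x}\frac1{\#\Aut N},\qquad z^\bullet(x)=\sum_{N\text{ over }x}\frac{\St(N)}{\#\Aut N},
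\]
and let $a^\bullet_d$, $z^\bullet_d$ be their sums over all $x$ of dimension vector $d$.

By the orders of the classical groups (see \cite[Proposition 3.2]{Y}), the weighted numbers of all objects, semistable or not, are
\begin{gather*}
b_d=\frac{q^{-\chi(d,d)}}{\prod_{Q_0}(q^{-1})_{d_i}},\qquad
b^u_e=\frac{q^{-\chi(e,e)}}{\prod_{Q_0^\sigma}(-q^{-1})_{e_i}\prod_{Q_0^+}(q^{-2})_{e_i}},\\
b^\sigma_e=\frac{q^{-\E(e)}}{\prod_{Q_0^\sigma}(q^{-2})_{\lfloor e_i/2\rfloor}\prod_{Q_0^+}(q^{-1})_{e_i}},
\end{gather*}
except that $b_e^\sigma=0$ if $e_i$ is odd at a fixed node with $s_i=-1$. Put
\[
p^{>}_d(q)=\sum(-1)^n\,q^{-\sum_{i<j}\chi(d^j,d^i)}\,b_{d^1}\cdots b_{d^n}.
\]
The sum runs over all $n\geq0$ and all sequences of non-zero dimension vectors with sum $d$ such that $\theta(d^1+\dots+d^j)>0$ for $1\le j\le n$. Define $p^{\geq}_d$ in the same way with weak inequalities.

\begin{Prop}\label{prop:explicit}
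For $\theta(d)=0$ and $e=\sigma e$ we have $z_d=p_d^{\geq}(q)$ and
\begin{gather*}
a_d=\sum_{c+d'=d}p^{>}_c(q)\,q^{-\kappa(c,d')}\,b_{d'},\qquad
a^u_e=\sum_{H(c)+e'=e}p^{>}_c(q^2)\,q^{-\kappa^u(c,e')}\,b^u_{e'},\\
a^\sigma_e=\sum_{H(c)+e'=e}p^{>}_c(q)\,q^{-\kappa^\sigma(c,e')}\,b^\sigma_{e'}.
\end{gather*}
Replacing $p^>$ by $p^\geq$ in the last two formulas gives $z^u_e$ and $z^\sigma_e$.
\end{Prop}

The formulas for $a_d$ and $a_e^\sigma$ are those of \cite{R03} and \cite[Theorem 3.4]{Y}.

\begin{proof}
Let $\one^\bullet$ be the sum of all classes. Let $\one_+$ and $\one_-$ be the sums of the representations whose Harder-Narasimhan slopes are all positive, respectively negative. Then $\one=\one_+\one_0\one_-$. The Harder-Narasimhan filtration of a unitary or self-dual representation is, by uniqueness, its own orthogonal, so $\one^\bullet=\one_+\star\one_0^\bullet$ for $\bullet=u,\sigma$.

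Now $T=\one_+^{-1}$ has constant term $1$, its other terms have $\theta>0$, and $T\one$ has no terms with $\theta>0$. This recursion gives $T=\sum(-1)^n\one_{d^1}\cdots\one_{d^n}$, summed as in $p^>$. In the same way $T'=(\one_+\one_0)^{-1}$ is the sum with weak inequalities. The parts of $T\one$ and $T'$ with $\theta=0$ are $\one_0$ and $\one_0^{-1}$. Moreover $T\star\one^\bullet=\one^\bullet_0$ and $T'\star\one^\bullet=\one_0^{-1}\star\one_0^\bullet$ for $\bullet=u,\sigma$. Apply \eqref{eq:hall} and Lemma \ref{lem:int}.
\end{proof}

\section{Rational points of self-dual quiver moduli}

In this section the stability is arbitrary. We evaluate the functions $z^\bullet$ at each point and deduce the point counts of the moduli spaces.

\subsection{Counting functions}

Let $\R$ be the ring of sequences $h=(h_n)_{n\geq1}$, where $h_n=\sum_xh_n(x)[x]$ is a complex function on $\M^\sigma(\F_{q^n})$ and $[x][x']=[x+x']$. It is complete for the grading by dimension vectors. The Adams operations
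\[
(\psi_mh)_n=\sum_{x\in\M^\sigma(\F_{q^{mn}})}h_{mn}(x)\,[x+F^nx+\dots+F^{(m-1)n}x]
\]
are ring homomorphisms with $\psi_m\psi_l=\psi_{ml}$. We regard $q$ as the element $(q^n[0])_n$ and put $v=(-(-\sqrt q)^n[0])_n$. Then $v^2=q$ and $\psi_mv=(-1)^{m-1}v^m$. We describe elements and check identities on the first component only. The $n$-th is obtained by replacing $\F_q$ and $F$ by $\F_{q^n}$ and $F^n$.

Integration is the substitution $[x]\mapsto\xi^e$, where $e$ is the dimension vector of $x$. On integrated series whose coefficients are rational functions of $v=q^{1/2}$, the operation $\psi_m$ is the substitution $v\mapsto(-1)^{m-1}v^m$, $\xi^e\mapsto\xi^{me}$. For $f,g$ without constant term put
\[
\Exp(f)=\exp\sum_{l\geq1}\frac{\psi_lf}l,\qquad \Exp^u(f,g)=\exp\Big(\sum_{l\text{ even}}\frac{\psi_lf}l+\sum_{l\text{ odd}}\frac{\psi_lg}l\Big).
\]

\begin{Lem}\label{lem:Phi}
If $Z=\Exp(f)$ and $Z^u=\Exp^u(f,g)$, then
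\[
\Exp(f-g)=\prod_{k\geq0}\psi_{2^k}(Z/Z^u)^{1/2^k},\qquad \Phi\Big(Z,\,Z^u,\,C\Exp\frac{f+g}2\Big)=C
\]
for every $C\in\R$.
\end{Lem}
\begin{proof}
We have $\log(Z/Z^u)=\sum_{l\text{ odd}}\psi_l(f-g)/l$, and every positive integer is uniquely $2^kl$ with $l$ odd. This proves the first identity, which implies the second.
\end{proof}

\subsection{Steinberg numbers}

\begin{Lem}\label{lem:vanish}
If $N$ is not semisimple in $\mathcal{C}$, then $\St(N)=0$.
\end{Lem}
\begin{proof}
The M\"obius number of a finite lattice vanishes unless its top element is a join of atoms, so $\mu(U)=0$ unless $U$ is semisimple. This settles the ordinary case. In the other cases only subobjects of the socle $N_0$ contribute. If $N_0\cap N_0^\perp=0$, then $N_0^\perp$ has zero socle and $N=N_0$. So there is a simple subobject $P\subset N_0\cap N_0^\perp$. A subobject $U\subset N_0$ is isotropic if and only if $U+P$ is. For each $V\supset P$ we have $\sum_{U+P=V}\mu(U)=0$ by Weisner's theorem \cite[Corollary 3.9.3]{St}. Sum over the isotropic $V$ with $P\subset V\subset N_0$.
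\end{proof}

Divide $X$ into orbits $O$ of $F$, of $SF$ or of $\langle F,S\rangle$ in the ordinary, unitary or self-dual case. Let $r$ be $\#O$ in the first two cases and $\#(O/S)$ in the third. Given $x$, let $m$ be the multiplicity in $x$ of a point of $O$. Attach to $O$ the following data.
\[
\begin{array}{l|c|c|c}
\text{case}&\text{group}&\zeta_O&m_O\\\hline
\text{ordinary, or unitary with $r$ even}&GL_m(q^r)&q^r&m\\
\text{unitary with $r$ odd}&U_m(q^r)&-q^r&m\\
\text{self-dual, two $F$-orbits}&GL_m(q^r)&q^r&m\\
\text{self-dual, one $F$-orbit, $S$ free}&U_m(q^r)&-q^r&m\\
\text{self-dual, $S$ trivial on $O$}&O_m(q^r)\text{ or }Sp_m(q^r)&q^{2r}&\lfloor m/2\rfloor
\end{array}
\]
Let $G_x$ be the stabilizer, over $\overline{\F}_q$, of a point in the closed orbit over $x$.

\begin{Prop}\label{prop:local}
We have $z^\bullet(x)=\prod_O1/(\zeta_O)_{m_O}$. The weighted number of semisimple objects over $x$ is $q^{-\dim G_x}\prod_O1/(\zeta_O^{-1})_{m_O}$.
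\end{Prop}
\begin{proof}
By Lemma \ref{lem:vanish} only semisimple $N$ contribute. Their underlying representation exists and is unique by Lang's theorem. It is the direct sum, orthogonal if there is a form, of the parts belonging to the orbits. Both $\St$ and $\#\Aut$ are multiplicative, so we may assume there is one orbit.

In the ordinary case $N=P^{\oplus m}$ with $\End P=\F_{q^r}$, and $\mu(N)=(-1)^mq^{r\binom m2}$. Suppose next that the duality exchanges two isotypic parts. The isotropic subobjects are then the pairs of subspaces $U_1\subset\F_{q^r}^m$ and $U_2\subset U_1^\perp\subset(\F_{q^r}^m)^\vee$. The sum over $U_2$ vanishes unless $U_1$ is the whole space, so $\St(N)$ has the same value as before. In both cases $\Aut N=GL_m(q^r)$ and $\St(N)/\#\Aut N=1/(q^r)_m$.

In the remaining cases $N=P^{\oplus m}$ with $P$ isomorphic to its dual. The duality induces an involution of the finite field $\End P$, which is trivial exactly in the last line of the table. Forms on $N$ correspond to non-degenerate forms on the multiplicity space, compatibly with isometries and isotropic subobjects \cite{QSS}. These are hermitian if the involution is non-trivial, and otherwise symmetric or skew according to the type $\pm$. The number $-\St(N)$ is the reduced Euler characteristic of the poset of non-zero isotropic subspaces. By the Solomon-Tits theorem \cite{So}, $\St(N)$ is therefore $(-1)^{w}$ times the order of a maximal unipotent subgroup of $\Aut N$, where $w$ is the Witt index. For $O_1$, $O_2^\pm$ and $U_1$ this is immediate.

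With $y=q^r$, the order formulas now give the following values of $\St(N)/\#\Aut N$:
\[
U_m:\ \frac1{(-y)_m},\qquad Sp_{2k}:\ \frac1{(y^2)_k},\qquad O_{2k+1}:\ \frac1{2(y^2)_k},\qquad O^\pm_{2k}:\ \frac1{2(1\mp y^k)(y^2)_{k-1}}.
\]
In each positive dimension there are two symmetric forms, and their values add up to $1/(y^2)_k$. The second assertion follows from the same order formulas.
\end{proof}

\subsection{Configurations and point counts}

Let $B_n$ be the group of signed permutations of $I_n=\{\pm1,\dots,\pm n\}$. It acts on the space $V_n$ with basis $u_1,\dots,u_n$, where $u_{-a}=-u_a$. A cycle of $\pi\in B_n$ of length $l$ is positive or negative according as $\pi^la=a$ or $\pi^la=-a$ on it. It contributes $1-q^l$ or $1+q^l$ to $\det(1-q\pi)$.

\begin{Def}
A configuration of rank $n$ is a triple $(\pi,\varphi,y)$ with $\pi\in B_n$, $y\in\M^{\sigma,st}(\F_q)$ and $\varphi:I_n\to X$ such that $\varphi(-a)=S\varphi(a)$ and $\varphi(\pi a)=F\varphi(a)$. Its total is $x=y+\sum_{a\in I_n}\varphi(a)$. It is ordinary if $y=0$ and $\pi\in\mathfrak{S}_n$, and unitary if $y=0$ and $-\pi\in\mathfrak{S}_n$. In these cases $x=H(x^+)$, where $x^+=\sum_{a>0}\varphi(a)$.
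\end{Def}

\begin{Lem}\label{lem:config}
The number $z^\sigma(x)$ is the sum of $1/(2^nn!\det(1-q\pi))$ over all configurations with total $x$. The numbers $z(x^+)$ and $z^u(x^+)$ are the sums of $1/(n!\det(1-q\pi))$ over the ordinary and the unitary configurations with the given $x^+$.
\end{Lem}
\begin{proof}
By the exponential formula, the generating series of the configurations with $y=0$ is the exponential of the sum over single cycles. That sum is
\begin{equation}\label{eq:cycles}
\sum_{l\geq1}\frac1{2l}\Big(\sum_{F^lp=p}\frac{[H(p+\dots+F^{l-1}p)]}{1-q^l}+\sum_{F^lp=Sp}\frac{[H(p+\dots+F^{l-1}p)]}{1+q^l}\Big),
\end{equation}
with $p\in X$. Fix an orbit $O$ and put $t=[H(p+\dots+F^{r-1}p)]$ for $p\in O$. Its points contribute only for $l=jr$. In the third line of the table its $2r$ points occur in the first sum. In the fourth line they occur in the first sum for even $j$ and in the second for odd $j$. In the fifth line its $r$ points occur in both sums. In each case the contribution is $t^j/(j(1-\zeta_O^j))$. By Euler's identity,
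\[
\exp\sum_{j\geq 1}\frac{t^j}{j(1-\zeta_O^j)}=\sum_{k\geq0}\frac{t^k}{(\zeta_O)_k}.
\]
The point $y$ is necessarily the sum of the $S$-fixed points of odd multiplicity in $x$. So the first claim follows from Proposition \ref{prop:local}. In the other two cases we use cycles of $\pm\pi\in\mathfrak{S}_n$ and let $t$ stand for $\sum_{p\in O}p$. The contribution of $O$ in length $l=jr$ is $rt^j/(l(1-(\pm q)^l))$, and we conclude in the same way.
\end{proof}

Define elements of $\R$ by
\begin{gather*}
Z=\sum_xz(x)[Hx],\qquad Z^u=\sum_xz^u(x)[Hx],\qquad Z^\sigma=\sum_xz^\sigma(x)[x],\\
P=\sum_{p\in X^F}[Hp],\qquad P^u=\sum_{p\in X^{SF}}[Hp],\qquad P^\sigma=\sum_{y\in\M^{\sigma,st}(\F_q)}[y].
\end{gather*}

\begin{Thm}\label{thm:count}
For every quiver with involution, duality structure and stability,
\begin{gather*}
Z=\Exp\Big(\frac P{1-q}\Big),\qquad Z^u=\Exp^u\Big(\frac P{1-q},\frac{P^u}{1+q}\Big),\\
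P^\sigma=\Phi(Z,Z^u,Z^\sigma),\qquad \sum_{x\in\M^\sigma(\F_q)}[x]=P^\sigma\Exp\Big(\frac{P+P^u}2\Big).
\end{gather*}
In particular, with the coefficients of Proposition \ref{prop:explicit},
\[
\sum_e\#\M_e^{\sigma,st}(\F_q)\,\xi^e=\Phi\Big(\sum_{\theta(d)=0}z_d\,\xi^{H(d)},\ \sum_{d=\sigma d}z^u_d\,\xi^{2d},\ \sum_ez^\sigma_e\,\xi^e\Big).
\]
The numbers $\#\M^{\sigma,st}_e(\F_q)$ and $\#\M^\sigma_e(\F_q)$ are given, for all odd $q$, by polynomials in $q$ with integer coefficients.
\end{Thm}
\begin{proof}
The first two identities are the exponential formula applied to Lemma \ref{lem:config}. In the same way \eqref{eq:cycles} gives
\[
Z^\sigma=P^\sigma\Exp\Big(\frac12\Big(\frac P{1-q}+\frac{P^u}{1+q}\Big)\Big),
\]
and Lemma \ref{lem:Phi} gives the third identity. If the denominators $1\mp q^l$ are omitted from \eqref{eq:cycles}, then each orbit contributes the factor $\sum_kt^k$. This proves the fourth.

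After integration, Lemma \ref{lem:Phi} and Proposition \ref{prop:explicit} express $P$, $P^u$ and $P^\sigma$ through rational functions of $q$ that do not depend on the field. A rational function that counts the points of a variety over all $\F_{q^n}$ is an integer polynomial; see \cite[\S 6]{R06}.
\end{proof}

\begin{Ex}
Take the $m$-loop quiver with $\tau\equiv-1$. Its self-dual representations are $m$-tuples in $\mathfrak{so}_e$ or $\mathfrak{sp}_e$. The quantities $b^\sigma_{e'}$ and $\kappa^\sigma(c,e')$ are the same for orthogonal $e'=2k+1$ as for symplectic $e'=2k$, and $z_d$, $z^u_d$ do not depend on $s$. Hence $\mathfrak{so}_{2n+1}^m/\!/O_{2n+1}$ and $\mathfrak{sp}_{2n}^m/\!/Sp_{2n}$ have the same number of $\F_q$-points, and so do their stable loci. The analogous equality of Chow Betti numbers of the stable loci is proved in \cite{FY}.
\end{Ex}

\section{Factorization of the orientifold DT series}

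In this section we twist the series above by the quadratic forms $\chi$ and $\E$. We show that the twist replaces the stable loci by intersection complexes.

\subsection{Orientifold DT invariants}

\begin{Def}
A stability is $\sigma$-symmetric if $\chi(d,d')=\chi(d',d)$ and $\E(d)=\E(\sigma d)$ whenever $d,d'$ are dimension vectors of objects of $\mathcal{C}$.
\end{Def}

By Proposition \ref{prop:explicit} this does not depend on the finite field. By \eqref{eq:E} it holds if all such $d$ are $\sigma$-invariant. So it holds for the $\sigma$-generic stabilities of \cite{Y} and, on any quiver, for all $\theta$ outside countably many hyperplanes. It also holds for every stability on a $\sigma$-symmetric quiver in the sense of \cite{Y2}.

From now on $\theta$ is $\sigma$-symmetric and all dimension vectors are those of objects of $\mathcal{C}$. For $e=\sigma e$, equation \eqref{eq:E} gives
\begin{equation}\label{eq:EH}
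\chi(Hd,e)=2\chi(d,e),\qquad \E(Hd+e)=\chi(d,d)+\E(e)+2\E(d)+2\chi(d,e).
\end{equation}
Define
\begin{gather*}
A=\sum_xv^{\chi(x,x)}a(x)[Hx],\qquad A^\sigma=\sum_xv^{\E(x)}a^\sigma(x)[x],\\
A^u_e=\sum_x(-1)^{\E(x)+\chi(x,e)}v^{\chi(x,x)}a^u(x)[Hx].
\end{gather*}
The integral of $A^\sigma$ is the orientifold DT series of \cite{Y}.

Let $IC$ denote the $\ell$-adic intersection complex, placed in degree zero on the smooth locus, and fix an isomorphism $\Ql\simeq\mathbb{C}$. If $\M_e^\sigma$ has $\sigma$-stable points, then it has dimension $-\E(e)$, and we put
\[
\Omega_e^\sigma=v^{\E(e)}\sum_{x\in\M_e^\sigma(\F_q)}\Tr(F,IC_x)[x].
\]
If $\M_d$ has stable points, then it has dimension $1-\chi(d,d)$, and we put
\[
\Omega_d=v^{\chi(d,d)-1}\sum_{x\in\M_d^F}\Tr(F,IC_x)[Hx],\qquad \Omega^u_d=v^{\chi(d,d)-1}\sum_{x\in\M_d^{SF}}\Tr(SF,IC_x)[Hx],
\]
the latter for $d=\sigma d$. In the absence of stable points these elements are defined to be zero.

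\begin{Thm}\label{thm:main}
Let $\theta$ be a $\sigma$-symmetric stability on a quiver with involution and duality structure. Put
\[
f=\sum_d\frac{\Omega_d}{v-v^{-1}},\qquad g_e=\sum_{d=\sigma d}(-1)^{\E(d)+\chi(d,e)}\frac{\Omega^u_d}{v+v^{-1}}.
\]
Then the following identities hold in $\R$:
\[
A=\Exp(f),\qquad A^u_e=\Exp^u(f,g_e),\qquad A^\sigma=\sum_e\Omega_e^\sigma\,\Exp\Big(\frac{f+g_e}2\Big).
\]
Moreover, $\Omega^\sigma_e$ is the component of dimension vector $e$ of $\Phi(A,A^u_e,A^\sigma)$.
\end{Thm}

The first identity is a finite field form of the theorem of \cite{MeR}. The proof occupies the next three subsections. Define $\tilde Z$, $\tilde Z^u_e$, $\tilde Z^\sigma$ like $A$, $A^u_e$, $A^\sigma$, with $z^\bullet$ in place of $a^\bullet$.

\begin{Lem}\label{lem:AZ}
We have $\tilde ZA=1$, $\tilde Z^u_e=\psi_2(\tilde Z)A^u_e$ and $\tilde Z^\sigma=\tilde ZA^\sigma$.
\end{Lem}
\begin{proof}
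Apply Lemma \ref{lem:int} to \eqref{eq:hall}. If $U$ and $M$ lie over $x'$ and $x''$, then $N$ lies over $x'+x''$, $x'+SFx'+x''$ or $Hx'+x''$ in the three cases. By symmetry and \eqref{eq:EH}, the twists absorb $q^{-\kappa}$ and $q^{-\kappa^\sigma}$. In the unitary case the twist of $N$ times $q^{-\kappa^u}$ equals the twist of $M$ times $(-q)^{\chi(x',x')}=\psi_2(v)^{\chi(x',x')}$.
\end{proof}

\subsection{Verdier duality and weights}

We use the theory of mixed complexes \cite[\S 5]{BBD}. Let $K\subset\R$ consist of the elements which on each $\M^\sigma_e$ are linear combinations of trace functions of mixed complexes. Trace functions of simple perverse sheaves are linearly independent, so Verdier duality induces a linear involution $\DD$ of $K$. The sum map is finite, so $K$ is a subring and $\DD$ is multiplicative. We have $v\in K$ and $\DD v=v^{-1}$.

If $h$ is the trace function of $\mathcal{F}$, then $\psi_mh=\sum_\lambda\lambda h_\lambda$. Here $h_\lambda$ is the trace function of the $\lambda$-eigenobject of an $m$-cycle acting on the $m$-th convolution power of $\mathcal{F}$. Hence $\psi_m$ preserves $K$. It commutes with $\DD$, because an $m$-cycle is conjugate to its inverse.

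Define $K_{\leq w}\subset K$ by allowing only sheaves $\mathcal{F}$ whose pointwise weights are at most $w-\dim\operatorname{supp}\mathcal{F}$. Then $K_{\le w}K_{\le w'}\subset K_{\le w+w'}$, $\psi_mK_{\le w}\subset K_{\le mw}$ and $v^j\in K_{\le j}$. Define $\hat K$ and $\hat K_{\le w}$ by allowing, on each $\M_e^\sigma$, division by a product of factors $1-q^{-i}$ with $i\geq 1$. These properties extend to $\hat K$.

Let $\rho:Y\to\M^\sigma_e$ be quasi-finite and invariant under an automorphism $\gamma$ of $Y$ of finite order, all defined over $\F_q$. Decomposing $\rho_!\Ql$ into eigensheaves of $\gamma$ shows that
\begin{equation}\label{eq:push}
\langle Y,\gamma\rangle=\sum_{Fy=\gamma y}[\rho(y)]\ \in K_{\le\dim Y}.
\end{equation}

\begin{Lem}\label{lem:KL}
If $h\in K\cap\hat K_{\le-1}$ and $\DD h=h$, then $h=0$.
\end{Lem}
\begin{proof}
Otherwise there is a smooth irreducible $Y$, open in the support of $h$, on which $h$ is a non-zero combination of irreducible lisse sheaves. Since $\DD h=h$, their weights are symmetric about $-\dim Y$. Multiplication by $1-q^{-i}$ does not change the largest weight. After shrinking $Y$, the condition $h\in\hat K_{\le-1}$ therefore shows that this weight is less than $-\dim Y$, a contradiction.
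\end{proof}

\begin{Lem}\label{lem:weights}
We have $\tilde Z\equiv1-f$ and $\tilde Z^u_e\equiv1+g_e$ modulo $\hat K_{\le-2}$, and $\tilde Z^\sigma\equiv\sum_e\Omega^\sigma_e$ modulo $\hat K_{\le-1}$. Each $\Omega^\bullet_d$ lies in $K_{\le0}$ and is fixed by $\DD$.
\end{Lem}
\begin{proof}
Stratify $\M_d$ and $\M^\sigma_e$ by the dimension vectors and multiplicities of the stable summands. For $\M^\sigma_e$ record also the action of $S$ on them and their types. Let $Y$ be the cover of a stratum obtained by ordering the distinct summands. By Proposition \ref{prop:local}, $z^\bullet(x)$ depends only on how $F$, or $SF$, permutes them. So the contribution of the stratum is a combination of elements $\langle Y,\gamma\rangle$. By the table, the coefficients $z^\bullet$ have degree at most $-\dim G_x-\rk G_x$ in $v$.

Let $\delta$ be the dimension of the stack, so that the twist is $\pm v^{-\delta}$. The closed orbits over the stratum form a substack of dimension $\dim Y-\dim G_x$, which is at most $\delta$. By \eqref{eq:push} the twisted contribution lies in $\hat K_{\le-\rk G_x}$. In $\M^\sigma$ the rank is zero only at $\sigma$-stable points, where $z^\sigma=1$. In $\M$ it is zero only at $x=0$. It is one only at stable points, where $z=1/(1-q)$ and $z^u=1/(1+q)$.

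It remains to compare with $IC$ on a normal variety of dimension $n$. The sheaf $\mathcal{H}^0(IC)$ is constant. For $j>0$, the sheaf $\mathcal{H}^j(IC)$ has weights at most $j$ by Gabber's purity theorem, and its support has dimension less than $n-j$. So $v^{-n}IC$ is congruent, modulo $K_{\le-1}$, to $v^{-n}$ times the constant sheaf on any dense open set. It is also self-dual. Both facts survive pushing forward along the finite map $H$ and passing to eigenobjects of $S$.
\end{proof}

\begin{Prop}\label{prop:dual}
The elements $A$, $A^u_e$, $A^\sigma$ lie in $\hat K$, and their Verdier duals are $\tilde Z$, $\tilde Z^u_e$, $\tilde Z^\sigma$.
\end{Prop}
\begin{proof}
Let $(G,R)$ be one of $(G^\sigma_e,R^\sigma_e)$, $(GL_d,R_d)$ and, for $d=\sigma d$, $(GL_d\rtimes\mathbb{Z}_4,R_d)$. In the last case the generator acts by $S$, whose square is the action of $(s_i)\in GL_d$. The point count of that stack is thus the average of the ordinary and unitary counts. Let $M'=R^{ss}/\!/G$, which is finite over $\M^\sigma$, and put $\delta=\dim R-\dim G$. Write $a$, $z$ for the functions on $M'$ induced by $a^\bullet$, $z^\bullet$, taking the average in the last case. It suffices to prove $\DD a=q^{-\delta}z$ on $M'$.

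Embed $G$ in some $GL_k$ and consider $\rho:Y=GL_k\times_GR^{ss}\to M'$. By Lang's theorem, $\rho_!\Ql$ has trace function $\#GL_k(q)\cdot a$. Since $Y$ is smooth, its dual is $\rho_*\Ql(\dim Y)[2\dim Y]$. We claim that restriction identifies the stalk of $\rho_*\Ql$ at $x$ with the cohomology of the closed orbit $Y_x\simeq GL_k/G_x$ over $x$.

We check this over $\overline{\F}_q$. Let $N\in R$ be a polystable point over $x$. The infinitesimal action $\bigoplus_i\End(N_i)\to\bigoplus_{i\to j}\operatorname{Hom}(N_i,N_j)$ is a map of bimodules over the semisimple algebra $\End N$. So there is a projection onto its image which is equivariant for the units of $\End N$. As the characteristic is odd, we can average it over the involution defined by the form, or over the image of $G_x$ in $\mathbb{Z}_4$. In each case we obtain a $G_x$-stable complement $V\subset R$ to the tangent space of the orbit. The orbit is separable, because the unit group is smooth and so are the fixed points of an involution on it.

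A closed separable orbit with a transversal that is stable under the stabilizer has an \'etale slice \cite[\S 7]{BR}. Hence, \'etale locally at $x$, the map $\rho$ is $GL_k\times_{G_x}V\to V/\!/G_x$. The direct image is equivariant for scaling on $V$, so its stalk at the vertex equals its global cohomology \cite[Lemma 6.5]{DL}. This proves the claim.

By Proposition \ref{prop:local}, $z(x)$ is the value at $q$ of a rational function $z_x$, and
\[
\Tr(F^n,H_c^*(Y_x))=\#GL_k(q^n)\,q^{-n\dim G_x}\,z_x(q^{-n})
\]
for $n=1$. The same equation holds for all positive $n\equiv-1$ modulo a suitable integer, since $F^n$ then acts on the stable summands of $x$ and their duals as $F^{-1}$, and so gives the same orbits. After clearing denominators both sides are exponential polynomials in $n$. Hence the equation holds for $n=-1$, where $\#GL_k$ is read as a polynomial. By Poincar\'e duality,
\[
\Tr(F,H^*(Y_x))=q^{\dim Y_x}\,\#GL_k(q^{-1})\,q^{\dim G_x}z_x(q).
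\]
Multiply by $q^{-\dim Y}$ and divide by $\DD(\#GL_k(q))=\#GL_k(q^{-1})$. Since $\dim Y=\dim Y_x+\dim G_x+\delta$, we obtain $\DD a=q^{-\delta}z$.
\end{proof}

\subsection{A signed graph expansion}

Fix a configuration $(\pi,\varphi,y)$ of rank $n$. Let $\mathcal{L}$ be the set of lines in $V_n$ spanned by the vectors $u_a-u_b$ with $a\neq\pm b$ and by the vectors $u_a$. Give them the integer multiplicities
\[
\nu(u_a-u_b)=\chi(\varphi(a),\varphi(b)),\qquad \nu(u_a)=\E(\varphi(a))+\chi(\varphi(a),y).
\]
These are well defined because $\theta$ is $\sigma$-symmetric, and they are $\pi$-invariant. Let $\mathcal{L}^+$ consist of the lines $u_a-u_b$ with $a,b>0$. It is $\pi$-stable if the configuration is ordinary or unitary.

If $o$ is a $\pi$-orbit of $k$ lines, then $\pi^k$ acts on each of them by a sign $\epsilon_o$, and we put $t_o=\epsilon_oq^k$. A cycle of $\pi$ of length $l$ through $a$ is given the weight $\psi_l(v)^{\chi(\varphi(a),\varphi(a))}$, multiplied by $(-1)^{\nu(u_a)}$ if the cycle is negative. Let $\omega$ be $v^{\E(y)}$ times the product of the weights of all cycles.

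\begin{Lem}\label{lem:sign}
We have $\omega\prod_{o\subset\mathcal{L}}t_o^{\nu(o)}=v^{\E(x)}$. The product $\omega\prod_{o\subset\mathcal{L}^+}t_o^{\nu(o)}$ equals $v^{\chi(x^+,x^+)}$ for an ordinary configuration and $(-1)^{\E(x^+)}v^{\chi(x^+,x^+)}$ for a unitary one.
\end{Lem}
\begin{proof}
By \eqref{eq:E} and \eqref{eq:EH},
\[
\E(x)=\E(y)+\sum_{a>0}\chi(\varphi(a),\varphi(a))+2\sum_{L\in\mathcal{L}}\nu(L).
\]
The same expression with $y=0$ and $\mathcal{L}^+$ in place of $\mathcal{L}$ equals $\chi(x^+,x^+)$. So the powers of $v$ agree and only signs are at issue.

Choose a generator of each line. The sign $\prod_o\epsilon_o^{\nu(o)}$ is the scalar by which $\pi$ acts on the rational function $\Delta=\prod_{L\in\mathcal{L}}L^{\nu(L)}$. We must show that it is the sign in $\omega$. After changing the signs of basis vectors, each cycle has the form $u_1\mapsto\dots\mapsto u_l\mapsto\pm u_1$. The points $\varphi(1),\dots,\varphi(l)$ then have a common dimension vector $d$, and $d=\sigma d$ if the cycle is negative. Two different cycles contribute
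\[
\prod_{i,j}(u_i-u'_j)^{\chi(d,d')}(u_i+u'_j)^{\chi(d,\sigma d')}
\]
to $\Delta$. This is clearly invariant if both cycles are positive. Otherwise the two exponents agree and it is again invariant. A single cycle contributes
\[
\prod_{i<j}(u_i-u_j)^{\chi(d,d)}(u_i+u_j)^{\chi(d,\sigma d)}\prod_iu_i^{\nu(u_1)}.
\]
The Vandermonde product, in the $u_i$ for a positive cycle and in the $u_i^2$ for a negative one, gives the sign $(-1)^{(l-1)\chi(d,d)}$. For a negative cycle the last factor gives $(-1)^{\nu(u_1)}$. This proves the first identity.

For the others, the factor of $\Delta$ belonging to $\mathcal{L}\setminus\mathcal{L}^+$ is a product of powers of $u_a+u_b$ and $u_a$ with $a,b>0$. It has degree $\E(x^+)$ by \eqref{eq:E}. So $\pi$ acts on it by $1$ in the ordinary case and by $(-1)^{\E(x^+)}$ in the unitary case.
\end{proof}

If $g'\in\R$ is supported in dimension vectors $2d$ with $d=\sigma d$, let $g'_e$ be obtained by multiplying the component $2d$ by $(-1)^{\chi(d,e)}$. By \eqref{eq:EH}, $g'_{e+H(c)}=g'_e$.

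\begin{Prop}\label{prop:graph}
There are elements $f'$, $g'$ and $C=\sum_eC_e$ of $\R$, with $C_e$ of dimension vector $e$, such that
\[
\tilde Z=\Exp(f'),\qquad\tilde Z^u_e=\Exp^u(f',g'_e),\qquad\tilde Z^\sigma=\sum_eC_e\Exp\Big(\frac{f'+g'_e}2\Big),
\]
and such that $(1-q)f'$, $(1+q)g'$ and $C$ lie in $K$.
\end{Prop}
\begin{proof}
Insert Lemma \ref{lem:sign} into Lemma \ref{lem:config}, write $t_o^{\nu(o)}=1+(t_o^{\nu(o)}-1)$ and expand. Then $\tilde Z^\sigma$ becomes a sum over graphs, by which we mean configurations with a $\pi$-stable subset $\Gamma\subset\mathcal{L}$. A graph contributes $[x]/(2^nn!)$ times its weight
\begin{equation}\label{eq:wt}
\frac{\omega}{\det(1-q\pi)}\prod_{o\subset\Gamma}\big(t_o^{\nu(o)}-1\big).
\end{equation}
Likewise $\tilde Z$ and $\tilde Z^u_0$ are the sums, with the factor $1/n!$, over ordinary and unitary graphs. For these we require $\Gamma\subset\mathcal{L}^+$. In each case the prefactor means that isomorphism classes are counted with the inverse order of their automorphism group.

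View a line $u_a-u_b$ of $\Gamma$ as the two edges $\{a,b\}$, $\{-a,-b\}$ on the vertex set $I_n$, and a line $u_a$ as the edge $\{a,-a\}$. Call a connected component $J$ balanced if $J\neq-J$. Let $C$ be the sum over the graphs with no balanced component. Let $f'$ and $g'$ be the sums over the ordinary and the unitary graphs that are connected, in the sense that $n\geq1$ and $\{1,\dots,n\}$ is a component.

Any graph splits uniquely into a core and blocks. The core consists of $y$ and the unbalanced components. A block is the union of a $\pi$-orbit of pairs $\pm J$ of balanced components. The weight \eqref{eq:wt} is multiplicative for this splitting. Consider a block with $l$ pairs and choose one of its $2l$ components $J$. Then $\pi^lJ=J$ or $\pi^lJ=-J$, and $(\pi^l,\varphi,\Gamma)$ restricts on $\pm J$ to a connected ordinary or unitary graph over $\F_{q^l}$. Conversely, this graph determines the block with its chosen component up to unique isomorphism.

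Under this correspondence, cycles and orbits of lines keep their signs and have their lengths multiplied by $l$. So the weights agree, except for the factors $(-1)^{\chi(\varphi(a),y)}$ of the negative cycles. Such cycles occur only when $\pi^lJ=-J$, and they correspond to the odd cycles of $-\pi^l$ on $J$. The even cycles contribute vectors of the form $H(c)$ to the dimension vector $d$ of $\sum_{a\in J}\varphi(a)$. By \eqref{eq:EH} the extra sign is therefore $(-1)^{\chi(d,y)}=(-1)^{\chi(d,e)}$, where $e$ is the dimension vector of the total of the core. Hence the sum over single blocks is $\sum_l\psi_l(f'+g'_e)/2l$, and the exponential formula gives the identity for $\tilde Z^\sigma$.

An ordinary or unitary graph has empty core, and we choose $J$ among the $l$ components of a block that lie in $\{1,\dots,n\}$. In the ordinary case $\pi^lJ=J$, and in the unitary case $\pi^lJ=(-1)^lJ$. This gives the identities for $\tilde Z$ and $\tilde Z^u_0$. A unitary block contributes $ld$ to the dimension vector of $x^+$ if $l$ is odd, and $\frac l2H(d)$ if $l$ is even. The identity for $\tilde Z^u_e$ follows.

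Finally we consider denominators. The span of $\Gamma$ is a $\pi$-equivariant quotient of $\bigoplus_{L\in\Gamma}L$, on which $1-q\pi$ has determinant $\prod_{o\subset\Gamma}(1-t_o)$. Also $1-t_o$ divides $t_o^{\nu}-1$ in $\mathbb{Z}[q^{\pm1}]$ for every integer $\nu$. A linear form on $V_n$ that kills $\Gamma$ takes equal values on the vectors $u_a$ with $a$ in one component. So if no component is balanced, then $\Gamma$ spans $V_n$ and \eqref{eq:wt} is a Laurent polynomial in $v$. For a connected ordinary or unitary graph the span is a hyperplane, and $\pi$ acts on the quotient by $1$ or $-1$. Then \eqref{eq:wt} becomes a Laurent polynomial after multiplication by $1-q$ or $1+q$.

The weight depends only on $\pi$, $\Gamma$ and the dimension vectors. When these are fixed, the sum of $[x]$ over $(\varphi,y)$ is of the form \eqref{eq:push}, with $Y$ a product of stable moduli spaces. This proves the last assertion.
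\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:dual} and Lemma \ref{lem:AZ},
\[
\DD\tilde Z=\tilde Z^{-1},\qquad\DD\tilde Z^u_0=\tilde Z_0^u/\psi_2(\tilde Z),\qquad\DD\tilde Z^\sigma=\tilde Z^\sigma/\tilde Z.
\]
Substitute Proposition \ref{prop:graph}. The first equation gives $\DD f'=-f'$. Since
\begin{equation}\label{eq:flip}
\Exp^u(f',g'_e)/\psi_2\Exp(f')=\Exp^u(-f',g'_e),
\end{equation}
the second gives $\DD g'=g'$. The third then reads
\[
\sum_e(\DD C_e-C_e)\Exp\Big(\frac{-f'+g'_e}2\Big)=0,
\]
so $\DD C_e=C_e$ by induction on $e$.

By Lemma \ref{lem:weights}, $\tilde Z-1$ and $\tilde Z_0^u-1$ lie in $\hat K_{\le-1}$. Products of such elements lie in $\hat K_{\le-2}$, and so do their images under $\psi_m$ for $m\geq2$. Hence $f'\equiv-f$ and $g'\equiv g_0$ modulo $\hat K_{\le-2}$. By induction on $e$ it follows that $C_e\equiv\Omega_e^\sigma$ modulo $\hat K_{\le-1}$. Thus the three elements
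\[
(v-v^{-1})(f'+f),\qquad(v+v^{-1})(g'-g_0),\qquad C_e-\Omega^\sigma_e
\]
lie in $\hat K_{\le-1}$ and are fixed by $\DD$. They lie in $K$ by Proposition \ref{prop:graph}, so they vanish by Lemma \ref{lem:KL}. The three identities of the theorem now follow from Proposition \ref{prop:graph}, Lemma \ref{lem:AZ} and \eqref{eq:flip}.

For the last statement, Lemma \ref{lem:Phi} gives
\[
\Phi(A,A^u_e,A^\sigma)=\sum_{e'}\Omega^\sigma_{e'}\Exp\Big(\frac{g_{e'}-g_e}2\Big).
\]
A term can contribute in dimension vector $e$ only if $e=e'+H(c)$ for some $c$, and then $g_{e'}=g_e$. So only $\Omega^\sigma_e$ remains. \qed

\subsection{Intersection Betti numbers}

\begin{Cor}\label{cor:betti}
Let $\theta$ be $\sigma$-symmetric. With the coefficients of Proposition \ref{prop:explicit}, let $q^{\E(e)/2}\,I_e(q)$ be the coefficient of $\xi^e$ in
\[
\Phi\Big(\sum_{\theta(d)=0}q^{\frac{\chi(d,d)}2}a_d\,\xi^{H(d)},\ \sum_{d=\sigma d}(-1)^{\E(d)+\chi(d,e)}q^{\frac{\chi(d,d)}2}a^u_d\,\xi^{2d},\ \sum_{e'}q^{\frac{\E(e')}2}a^\sigma_{e'}\,\xi^{e'}\Big).
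\]
If $\M_e^{\sigma,st}$ is empty, then $I_e=0$. Otherwise, over $\overline{\F}_q$ and over $\mathbb{C}$, the odd intersection cohomology of $\M_e^\sigma$ vanishes and
\[
I_e(q)=\sum_j\dim IH_c^{2j}(\M^\sigma_e)\,q^j.
\]
\end{Cor}
\begin{proof}
By \eqref{eq:EH}, $I_e$ is a rational function of $q$. Integrating Theorem \ref{thm:main} gives $I_e=0$ in the first case, and $I_e(q^n)=\Tr(F^n,IH^*_c(\M_e^\sigma))$ for all $n\geq1$ in the second. The space $\M_e^\sigma$ is projective over an affine cone, equivariantly for scaling of the arrows. The direct image of $IC$ is pure, and its global cohomology equals its stalk at the vertex. So $IH^j$ has weights both at least and at most $j$, and dually $IH_c^j$ is pure of weight $j$. There is thus no cancellation in the trace. A rational function of $q^n$ that is an exponential polynomial in $n$ is a Laurent polynomial, so all eigenvalues are integral powers of $q$. This proves the claim over $\overline{\F}_q$. The complex case follows by reduction modulo a large prime \cite[\S 6]{BBD}.
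\end{proof}

\begin{Rems}
\begin{enumerate}
\item The same argument, applied to $A=\Exp(f)$ for the quiver $Q\sqcup Q^{op}$, shows that $F$ has only the eigenvalue $q^j$ on $IH^{2j}_c(\M_d)$ and that the odd groups vanish, whenever $\M_d$ has stable points. So the second identity of Theorem \ref{thm:main} computes the trace of $S$ on each of these groups from the numbers $a_d$ and $a^u_d$. This supplies the $\mathbb{Z}_2$-equivariant refinement of the DT invariants.
\item In finite type with $\sigma$-generic stability, each $\M_d$ with stable points is a single point and $d=\sigma d$. Its factor in $\Exp((f+g_e)/2)$ is the quantum dilogarithm $\mathbb{E}_{q^2}(q^{\pm1/2}\xi^{2d})$ of \cite{Y}, the sign being $(-1)^{\E(d)+\chi(d,e)}$. We recover \cite[Theorem 3.6]{Y}. For general $Q$, substituting Theorem \ref{thm:main} into \cite[Theorem 3.5]{Y} gives a wall-crossing formula for the polynomials $I_e$.
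\end{enumerate}
\end{Rems}

\begin{Ex}
Take the $n$-Kronecker quiver with symmetric structure maps and $\theta$ positive at the source. Then $\M^\sigma_{(d,d)}$ is the moduli space of $n$-tuples of quadratic forms in $d$ variables. For $d=2$ the formulas give
\[
\#\M^{\sigma,st}_{(2,2)}(\F_q)=q^n\frac{[n][n-1]}{[2]},\qquad I_{(2,2)}=\begin{cases}[n][2n-1]/[2],&n\text{ even},\\ {}[n-1][2n]/[2],&n\text{ odd}.\end{cases}
\]
For $n=2$ these describe the complement of a conic in $\mathbb{P}^2$ and the plane itself. For $n=3$ and $d=3,4$ the even intersection Betti numbers are
\[
1,1,2,3,3,3,3,2,1,1\qquad\text{and}\qquad1,1,2,3,4,4,4,4,4,4,4,3,2,1,1.
\]

The hypothesis on $\theta$ cannot be dropped. For $n=1$ and $\theta=0$, the coefficient of $\xi^{(1,1)}$ in Corollary \ref{cor:betti} is $(q-v)/(q-1)=v/(v+1)$, which is not a Laurent polynomial.
\end{Ex}

\subsection{Quivers with potential}

Let $W$ be a potential over $\F_q$ whose trace $w$ is $S$-invariant. Then $w$ descends to a function on $\M^\sigma$ with $w(x+x')=w(x)+w(x')$. Fix a non-trivial additive character $\Psi$ of $\F_q$, with Artin-Schreier sheaf $\mathcal{A}_\Psi$. On the $n$-th component of $\R$ put
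\[
\int_W[x]=\Psi\big(\operatorname{tr}_{\F_{q^n}/\F_q}w(x)\big)\,\xi^e,\qquad x\in\M_e^\sigma(\F_{q^n}).
\]
Suppose that $W$ has weight one for a $\sigma$-invariant grading of the arrows. Then all fibres of $w$ over $\F_q^\times$ have the same count, and $\sum_{t\neq0}\Psi(t)=-1$. So in this case $\int_WA^\sigma$ is the orientifold DT series of $(Q,W)$ defined in \cite[\S 3.5]{Y}. The next result needs no such grading.

\begin{Cor}\label{cor:pot}
Let $\theta$ be $\sigma$-symmetric. Then
\[
\int_WA^\sigma=\sum_e\Omega^\sigma_{e,W}\,\xi^e\,\Exp\Big(\frac12\int_W(f+g_e)\Big),
\]
where $\Omega^\sigma_{e,W}=0$ if $\M^{\sigma,st}_e$ is empty, and otherwise
\[
\Omega^\sigma_{e,W}=v^{\E(e)}\Tr\big(F,H^*_c(\M_e^\sigma,IC\otimes w^*\mathcal{A}_\Psi)\big).
\]
Moreover, $\Omega^\sigma_{e,W}$ is the coefficient of $\xi^e$ in $\Phi(\int_WA,\int_WA^u_e,\int_WA^\sigma)$.
\end{Cor}
\begin{proof}
Since $w$ is additive, $\int_W$ is a ring homomorphism. It commutes with the Adams operations, which act on sequences of series by $(\psi_mh)_n(\xi)=h_{mn}(\xi^m)$. Apply it to Theorem \ref{thm:main} and use the Grothendieck-Lefschetz trace formula.
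\end{proof}

\end{document}
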